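\documentclass[reprint,amsmath,amssymb,aps,prx]{revtex4-1}
\usepackage{braket}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\avg}[1]{\langle #1\rangle_0}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Bounding and Cancelling Transmon Ionization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The photons used to read out a transmon can excite it to high-lying states through multiphoton resonances. The probability of this ionization is currently obtained from simulations, from a Landau-Zener formula that treats the resonator classically, or from weak-coupling rates for a constant drive. We study a resonance between two branches of the quantized, driven and damped resonator, for arbitrary pulses and to all orders in the coupling. We prove that the ionization probability, averaged over the detuning of the resonance, is bounded by the solution of a two-level equation plus an explicit correction due to photon shot noise. We also prove a sharp sum rule for the detuning-integrated ionization. At weak coupling, it sets a floor that no resonator pulse of given duration and signal-to-noise ratio can go below. Finally, we show that a weak tone at a harmonic of the readout frequency removes this floor. In the standard $k$-photon model of the resonance, the tone makes the ionization vanish identically, for every pulse and detuning.
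\end{abstract}

\maketitle

\section{Introduction}

A dispersive measurement becomes faster as the readout resonator holds more photons~\cite{Blais2021}, but those photons can also drive the transmon out of its computational subspace~\cite{Sank2016,Khezri2023}. Using large master equation simulations, Shillito \textit{et al.}~\cite{Shillito2022} showed that this ionization takes place at specific photon numbers, where two branches of the dressed spectrum are resonant. They described each branch as a classical nonlinear oscillator and interpreted the transfer between branches qualitatively as a Landau-Zener process.

Two quantitative theories have followed. The first replaces the resonator by a classical field and applies the Landau-Zener formula to the Floquet spectrum of the transmon~\cite{Cohen2023,Dumas2024}. It agrees well with experiments~\cite{Wang2025,Fechant2025} and guides recent readout designs, which reduce ionization by crossing the resonances quickly~\cite{Lin2026,Spring2026}. It omits photon shot noise, however, and comes with no error estimate. The second, due to Pan, Lin and Wang~\cite{Pan2025}, keeps the resonator quantized and finds population transfer that the classical field misses. Its analytical rates require a constant drive and a coupling much smaller than the resonator linewidth. A pulsed readout with a quantized resonator and a sizable gap is covered by neither theory and is treated by simulation~\cite{Shillito2022,Moulinas2026}.

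In this paper, we obtain analytical results for that case. We bound the detuning-averaged ionization probability of the quantum master equation in terms of a classical-field problem, with an explicit error that is valid at any gap, loss rate and pulse shape. We then derive a sum rule that limits what pulse shaping can achieve, and we show how to evade it. Where a fast passage reduces ionization in inverse proportion to the sweep speed, a harmonic tone cancels it at any speed. To our knowledge, these are the first all-order bounds on ionization with a quantized lossy resonator. They are proved within an effective model of resonant branches that includes the one of Ref.~\cite{Pan2025}.

We introduce the model and state the bounds in Sec.~\ref{sec:ME}. Section~\ref{sec:SC} relates them to Landau-Zener theory, gives the ionization line shape and derives the limit on pulse shaping. The cancellation is the subject of Sec.~\ref{sec:cancel}, and Sec.~\ref{sec:conclusion} concludes. Proofs are collected in the appendices.

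\section{Master Equation near a Multiphoton Resonance}
\label{sec:ME}

\subsection{Model}

The undriven circuit has the Hamiltonian ($\hbar=1$)
\begin{equation}
\hat H_t+\omega_r\hat a^\dagger\hat a-ig\hat n_t(\hat a-\hat a^\dagger),
\label{eq:circuit}
\end{equation}
with $\hat H_t=4E_C(\hat n_t-n_g)^2-E_J\cos\hat\varphi_t$. Its eigenstates organize into branches, each of which behaves as an oscillator with a photon-number-dependent frequency $\omega_j(n)$~\cite{Shillito2022}. We continue the branches diabatically through their crossings. We consider a $k$-photon resonance between a qubit branch $q\in\{0,1\}$ and a high-lying branch $h$, and write
\begin{equation}
\hat\Pi=\ket q\!\bra q,\quad \hat Q=\ket h\!\bra h,\quad \hat S=\ket h\!\bra q .
\end{equation}
In a frame rotating at the drive frequency $\omega_d$, the master equation is
\begin{align}
\dot{\hat\rho}&=-i[\hat H_0+\delta\hat Q+\hat V+\hat V^\dagger,\hat\rho]+\kappa\mathcal D[\hat a]\hat\rho,
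\label{eq:ME}\\
\hat H_0&=\Omega_q(\hat n)\hat\Pi+\Omega_h(\hat n)\hat Q+\tfrac12[\mathcal E(t)\hat a^\dagger+\mathrm{H.c.}].
\end{align}
Here $\mathcal D$ is the Lindblad dissipator, $\hat n=\hat a^\dagger\hat a$, and $\Omega_j(n)=\sum_{l<n}[\omega_j(l)-\omega_d]$. The detuning $\delta$ is the energy difference between the branches at zero photons, minus $k\omega_d$. The coupling is $\hat V=\hat F(t)\hat S$, where $\hat F$ acts on the resonator. The functions $\Omega_j$ are arbitrary, as are the piecewise continuous $\mathcal E(t)$ and $\hat F(t)$.

Equation~(\ref{eq:ME}) assumes that $\hat a$ acts as a ladder operator within each branch and that only resonant couplings matter. It thus leaves out Purcell decay and other direct jumps between branches. It retains shot noise, the nonlinearity of each branch and the backaction of the transition on the resonator.

For explicit formulas we use the \emph{linear model}
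\begin{equation}
\Omega_j(n)=\Delta_jn,\qquad \hat F=\lambda\hat a^k,
\label{eq:linear}
\end{equation}
which keeps each term at its lowest order in $g$ and is the model of Ref.~\cite{Pan2025}. We set $\chi_{hq}=\Delta_h-\Delta_q$.

The system starts in $\ket{q,0}$, and the ionization probability at the final time $T$ is $P(\delta)=\Tr[\hat Q\hat\rho(T)]$. Because the energy of a high-lying level drifts with offset charge and varies between devices, $\delta$ is rarely known precisely~\cite{Khezri2023,Fechant2025}. We model this by varying $\delta$ at fixed values of the other parameters, and define the average over a window of half-width $\gamma>0$,
\begin{equation}
\overline P_\gamma(\delta)=\int\frac{d\delta'}{\pi}\,\frac{\gamma\,P(\delta')}{\gamma^2+(\delta'-\delta)^2}.
\label{eq:average}
\end{equation}

To avoid questions of operator domains, we truncate the resonator at an arbitrary photon number. No constant in the upper bounds of Sec.~\ref{sec:results} depends on this cutoff. Formulas involving coherent states are understood as limits in which it is removed.

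\subsection{Analytical Results}
\label{sec:results}

Our bounds require only the ionization-free dynamics, obtained by setting $\hat V=0$ in Eq.~(\ref{eq:ME}). This is a single-oscillator problem, and we denote its expectation values by $\avg{\cdot}$. With $\hat\Omega=\Omega_h(\hat n)-\Omega_q(\hat n)$, we define the mean coupling $s(t)=\avg{\hat F}$, the mean Stark shift $\bar\Omega(t)=\avg{\hat\Omega}$, and the fluctuations
\begin{align}
\sigma^2&=\max_{t\le T}\big(\avg{\hat\Omega^2}-\bar\Omega^2\big),\nonumber\\
\Sigma_-&=\int_0^T\!dt\,\big(\avg{\hat F^\dagger\hat F}-|s|^2\big),\label{eq:fluct}\\
\Sigma_+&=\int_0^T\!dt\,\big(\avg{\hat F\hat F^\dagger}-|s|^2\big).\nonumber
\end{align}
The mean values define a classical-field problem with gap $2|s|$, in which we damp the upper amplitude at the rate $\gamma$:
\begin{equation}
i\dot c_q=s^*c_h,\qquad i\dot c_h=(\delta+\bar\Omega-i\gamma)c_h+sc_q .
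\label{eq:twolevel}
\end{equation}
Starting from $c_q=1$ and $c_h=0$, its loss is $p=1-|c_q(T)|^2$.

Our first result is that, for all parameters and pulses,
\begin{equation}
\overline P_\gamma(\delta)\le p+2\epsilon^2,
\label{eq:main}
\end{equation}
where
\begin{equation}
\epsilon=\sqrt{\frac{\Sigma_-}{\gamma}}+\sqrt{\frac p2}\left(\frac\sigma\gamma+\sqrt{\frac{\Sigma_+}{\gamma}}\right).
\label{eq:eps}
\end{equation}
The proof is in Appendix~\ref{app:bounds}.

In the linear model, the ionization-free state is coherent, with amplitude
\begin{equation}
\dot\alpha=-(i\Delta_q+\kappa/2)\alpha-i\mathcal E/2
\label{eq:alpha}
\end{equation}
and population $\bar n=|\alpha|^2$. Then $s=\lambda\alpha^k$, $\Sigma_-=0$, and
\begin{equation}
\Sigma_+=|\lambda|^2\int_0^T\!dt\sum_{l=1}^k\binom kl^2l!\,\bar n^{k-l}.
\end{equation}
The correction in Eq.~(\ref{eq:main}) becomes purely relative,
\begin{equation}
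\overline P_\gamma\le p\left[1+\left(\frac{|\chi_{hq}|\sqrt{\bar n_{\max}}}{\gamma}+\sqrt{\frac{\Sigma_+}{\gamma}}\right)^{\!2}\right],
\label{eq:mainlinear}
\end{equation}
so the bound remains informative at very small leakage.

To illustrate its size, take $k=4$, $\bar n_{\max}=500$, $|\chi_{hq}|/2\pi=0.4$~MHz, $T=2~\mu$s and a maximal gap $2|s|/2\pi=1$~MHz. Since $|s|_{\max}T\approx6$, the pulse area is not a small parameter. For $\gamma/2\pi=40$~MHz, Eq.~(\ref{eq:mainlinear}) gives $\overline P_\gamma\le1.08\,p$ for every $\kappa$ and every pulse shape.

Our second result involves only the \emph{ionization weight}
\begin{equation}
W=\int_0^T\!dt\,\avg{\hat V^\dagger\hat V}.
\label{eq:W}
\end{equation}
For all parameters and pulses, we have the sum rule
\begin{equation}
\int d\delta\,P(\delta)\le\int d\delta\,\ln\frac1{1-P(\delta)}\le2\pi W .
\label{eq:sumrule}
\end{equation}
Conversely, if $\theta=\int_0^T\|\hat F\|dt\le\sqrt2$, with the norm taken in the truncated space, then
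\begin{equation}
\int d\delta\,P(\delta)\ge2\pi W\,(1-\theta^2/2)^2 .
\label{eq:lower}
\end{equation}
Both statements are also proved in Appendix~\ref{app:bounds}. The proof of Eq.~(\ref{eq:sumrule}) only needs $\hat Q$ to commute with $\hat H_0$ and with the jump operators. It therefore holds as well when $\hat Q$ spans any number of mutually coupled high-lying branches, shifted together by $\delta$.

The sum rule limits how likely a device is to be badly placed. The detunings at which $P$ exceeds a tolerance $P_*$ have total measure at most $2\pi W/|\ln(1-P_*)|$. If $\delta$ is random with probability density at most $1/B$, the mean ionization probability is at most $2\pi W/B$.

Equation~(\ref{eq:lower}) shows that the sum rule becomes an equality at weak coupling. Its logarithmic form can also be saturated at strong coupling. For $\hat\Omega=0$ and a scalar pulse $\hat F=s_0\,\mathrm{sech}(t/\tau)$ extending over all times, $P=\sin^2(\pi s_0\tau)\,\mathrm{sech}^2(\pi\delta\tau/2)$~\cite{Rosen1932}. The last two members of Eq.~(\ref{eq:sumrule}) then both equal $4\pi s_0^2\tau$ for $s_0\tau\le1/2$, a range that extends to complete transfer.

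For an isolated two-level system, Eq.~(\ref{eq:sumrule}) is a known consequence of the trace formula for the Zakharov-Shabat problem~\cite{Zakharov1972}, which is used in magnetic resonance pulse design~\cite{Epstein2004}. We borrow its idea of analytic continuation in the detuning and extend it to an operator-valued coupling in an open system.

\section{Semiclassical Interpretation and Limits of Pulse Shaping}
\label{sec:SC}

Throughout this section we use the linear model.

\subsection{Landau-Zener limit}

Suppose that $\delta+\bar\Omega(t)$ vanishes at finitely many times $t_c\in(0,T)$, near which its derivative is continuous and takes a value $v_c\ne0$. Let $\Delta_c=2|s(t_c)|$ be the gaps at these crossings. We take the limit of large photon number by scaling
\begin{equation}
\mathcal E\propto N^{1/2},\quad\delta\propto N,\quad\lambda\propto N^{(1-k)/2},\quad\gamma\propto N^{3/4},
\label{eq:scaling}
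\end{equation}
at fixed $\Delta_j$, $\kappa$ and $T$. This keeps $\Delta_c^2/v_c$ fixed, while the window shrinks to a vanishing fraction of the swept Stark shift. The bracket in Eq.~(\ref{eq:mainlinear}) is then $1+O(N^{-1/2})$. Evaluating $p$ as in Appendix~\ref{app:LZ} gives
\begin{equation}
\limsup_{N\to\infty}\overline P_\gamma\le1-\exp\Big(-\sum_c\frac{\pi\Delta_c^2}{2|v_c|}\Big).
\label{eq:LZ}
\end{equation}

The Landau-Zener expression of Refs.~\cite{Dumas2024,Wang2025,Spring2026} is therefore a rigorous asymptotic upper bound on the averaged ionization of the quantum model. This holds for adiabatic as well as diabatic passages, whatever the resonator does after the transition. One cannot expect equality in general, since ionized population may return at a later crossing. At finite photon number, Eq.~(\ref{eq:mainlinear}) takes its place, and it also covers pulses that stop or turn around at the resonance.

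\subsection{Line shape at arbitrary photon number}

At fixed $\delta$, and to second order in $\lambda$, the ionization probability for any pulse is (Appendix~\ref{app:line})
\begin{equation}
P_2=2\,\mathrm{Re}\!\int_0^T\!\!dt\!\int_0^t\!\!dt'\,s^*(t)s(t')\,e^{-i\delta(t-t')}C(t,t').
\label{eq:P2}
\end{equation}
With $\Lambda=\kappa/2+i\Delta_h$, the kernel is given by
\begin{multline}
\ln C(t,t')=-i\chi_{hq}\int_{t'}^t\!du\,\bar n(u)\\
-\chi_{hq}^2\int_{t'}^t\!du\int_{t'}^u\!du'\,\alpha^*(u)\alpha(u')e^{-\Lambda(u-u')}.
\label{eq:C}
\end{multline}
The higher orders obey
\begin{equation}
\big|\sqrt P-\sqrt{P_2}\big|\le\frac{\theta^2}2\max_{t\le T}\sqrt{P_2(t)},
\label{eq:remainder}
\end{equation}
where $P_2(t)$ is Eq.~(\ref{eq:P2}) with final time $t$.

The first line of Eq.~(\ref{eq:C}) is the classical-field result. The second line contains shot noise and backaction, and it gives
\begin{equation}
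|C(t,t')|=\exp\Big[-\frac{|\beta(t)|^2}{2}-\frac\kappa2\int_{t'}^t\!du\,|\beta(u)|^2\Big].
\label{eq:visibility}
\end{equation}
Here $\beta$ is the difference between the fields of the two branches after a transition at time $t'$. The St\"uckelberg interference between ring-up and ring-down that a classical field produces~\cite{Lin2026} is thus damped exponentially in the photon number. Once the output field distinguishes the branches, the second passage cannot undo the first at this order.

For a constant field, the regime of Ref.~\cite{Pan2025}, $P_2$ grows at the rate
\begin{equation}
\Gamma=2|s|^2\,\mathrm{Re}\sum_{l\ge0}\frac{e^{D}(-D)^l/l!}{i(\delta+\chi_{hq}\bar n)+(D+l)\Lambda},
\label{eq:rate}
\end{equation}
where $D=\chi_{hq}^2\bar n/\Lambda^2$. When $\Delta_q=0$ and $\kappa\to0$, we have $D\to-\bar n$, and the transition out of the Fock state $n=l+k$ has a weight proportional to $\bar n^ne^{-\bar n}$. A resonance at $n=5$ then already has $38\%$ of its maximal weight at $\bar n=2.5$. This is the kind of early onset that Ref.~\cite{Shillito2022} attributed to photon number fluctuations.

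\subsection{Ionization cost of a measurement}

Let $\alpha'$ be the field for the other qubit state, whose resonator frequency differs from that of $q$ by $2\chi$. In the absence of ionization, the signal-to-noise ratio obeys $\mathrm{SNR}^2\le2\kappa\int_0^T|\alpha'-\alpha|^2dt$, with equality for ideal detection~\cite{Blais2021,Spring2026}.

By Eq.~(\ref{eq:alpha}), $\alpha'-\alpha$ is the convolution of $\alpha$ with a kernel of modulus $2|\chi|e^{-\kappa t/2}$. Young's inequality then gives $\mathrm{SNR}^2\le(32\chi^2/\kappa)\int_0^T\bar n\,dt$. Applying H\"older's inequality to $W=|\lambda|^2\int_0^T\bar n^kdt$, we find
\begin{equation}
W\ge|\lambda|^2\,T\left(\frac{\kappa\,\mathrm{SNR}^2}{32\chi^2T}\right)^{k}.
\label{eq:floor}
\end{equation}

Together with Eq.~(\ref{eq:lower}), this is a floor on the integrated ionization at weak coupling. It applies to every complex envelope $\mathcal E(t)$ and grows as $T^{1-k}$ when the measurement is shortened. A fast passage~\cite{Lin2026,Spring2026} lowers $P$ at the detunings crossed during the ramps, but the weight (\ref{eq:floor}) remains, at the detunings that are resonant during the plateau.

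\section{Cancellation by a Harmonic Tone}
\label{sec:cancel}

\subsection{Exact dark state}

Going below the floor requires changing the coupling itself. We do so with a weak tone on the transmon, phase locked to the $m$th harmonic of the readout drive, with $2\le m\le k$:
\begin{equation}
\hat H_c=\hat n_t\big[\eta(t)e^{-im\omega_dt}+\mathrm{c.c.}\big].
\label{eq:tone}
\end{equation}
One photon of the tone can replace $m$ resonator photons. At the same order as Eq.~(\ref{eq:linear}), the branch frequencies are unchanged and the coupling becomes
\begin{equation}
\hat F=\sum_{l=0}^{\lfloor k/m\rfloor}\lambda_l\,\eta^l\,\hat a^{k-lm},\qquad\lambda_0=\lambda,
\label{eq:Ftone}
\end{equation}
with the constants $\lambda_l$ given in Appendix~\ref{app:tone}.

Provided that some $\lambda_l$ with $l\ge1$ is nonzero, the polynomial $\sum_l\lambda_l\mu^l$ has a root $\mu$. For $k<2m$ it is simply $\mu=-\lambda/\lambda_1$. We choose
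\begin{equation}
\eta(t)=\mu\,\alpha(t)^m,
\label{eq:eta}
\end{equation}
with $\alpha(t)$ from Eq.~(\ref{eq:alpha}). Because a coherent state is an eigenstate of $\hat a$,
\begin{equation}
\hat F\ket{\alpha}=\alpha^k\sum_l\lambda_l\mu^l\ket\alpha=0 .
\end{equation}
The operators $\hat V^\dagger$ and $\hat Q$ also annihilate $\ket{q,\alpha}$. The ionization-free solution $\hat\rho=\ket{q,\alpha(t)}\!\bra{q,\alpha(t)}$ therefore solves the complete Eq.~(\ref{eq:ME}), and
\begin{equation}
P=0
\label{eq:zero}
\end{equation}
at all times, for every pulse, loss rate and coupling strength.

Although the photon number fluctuates, the cancellation is exact, because $\hat F$ contains only annihilation operators. The tone (\ref{eq:eta}) depends on neither $\delta$ nor $\Delta_h$, so the critical photon number need not be known. Only the complex number $\mu$ must be calibrated. For $k<2m$, a relative error $x$ in $\mu$ leaves a fraction $|x|^2$ of the original weight, and a $10\%$ calibration still reduces $W$ a hundredfold. The fields $\alpha$ and $\alpha'$, and hence the SNR, are unchanged as long as the tone is not resonant with a transition out of the other qubit state.

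For a transmon at $n_g=0$, parity allows $\lambda_1$ together with $\lambda$ whenever $m$ is odd. The third harmonic is therefore allowed for every resonance with $k\ge3$. Even harmonics become available when parity is broken.

As an example, Ref.~\cite{Pan2025} studies a two-photon $0\to3$ resonance of a fluxonium, with $\lambda/2\pi=0.215$~MHz and $\omega_d/2\pi=5.9436$~GHz. Under a strong drive, most of the population eventually leaks, and the readout window proposed there tolerates $5\%$ leakage at $1~\mu$s. In the same model, a tone at $11.887$~GHz with $|\lambda_1\eta|/2\pi=0.215\,\bar n$~MHz, or $5.4$~MHz at 25 photons, removes this leakage entirely.

Interference between one-photon and multiphoton paths is the basis of coherent control with classical fields~\cite{Shapiro1988}. For a one-photon coupling, the cancellation of a cavity field by a direct drive is known from Ref.~\cite{Alsing1992} and from qubit cloaking~\cite{Lledo2023}. Cloaking corresponds to $m=1$ and hides the whole field, which cannot be done for both qubit states while their fields differ. A harmonic tone removes only the resonant matrix element.

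\subsection{Nonlinear branches}

At higher order in $g$, the couplings depend on $\hat n$ and the resonator state is no longer coherent, so the cancellation is incomplete. Consider a tone that enters the model through $\hat F=\hat F_0+\eta\hat F_1$. The integrand of $W$ is quadratic in $\eta$ and is smallest for $\eta=-\avg{\hat F_1^\dagger\hat F_0}/\avg{\hat F_1^\dagger\hat F_1}$, where it equals
\begin{equation}
w_{\min}=\avg{\hat F_0^\dagger\hat F_0}-\frac{|\avg{\hat F_1^\dagger\hat F_0}|^2}{\avg{\hat F_1^\dagger\hat F_1}}.
\label{eq:wmin}
\end{equation}
The sum rule then bounds the remaining integrated ionization by $2\pi\int_0^Tw_{\min}dt$, to all orders.

To estimate this residue, take $\hat F_0=f_0(\hat n)\hat a^k$ and $\hat F_1=f_1(\hat n)\hat a^{k-m}$ with smooth $f_{0,1}$. Write $\hat a=e^{i\phi}(\sqrt{\bar n}+\hat b)$, where $\sqrt{\bar n}e^{i\phi}$ is the mean field. Once the tone cancels the mean coupling, the part of $\hat F$ that is linear in the fluctuations is
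\begin{equation}
\avg{\hat F_0}\,\frac{(m+\ell)\hat b+\ell\,\hat b^\dagger}{\sqrt{\bar n}},\qquad\ell=\frac{d\ln(f_0/f_1)}{d\ln n}.
\end{equation}
With $\nu=\avg{\hat b^\dagger\hat b}$, the triangle inequality gives
\begin{equation}
\frac{w_{\min}}{\avg{\hat F_0^\dagger\hat F_0}}\lesssim\frac{\big(|m+\ell|\sqrt\nu+|\ell|\sqrt{\nu+1}\big)^2}{\bar n}.
\label{eq:residue}
\end{equation}
Unlike Eq.~(\ref{eq:wmin}), this is a leading-order estimate for $\bar n\gg1$ at fixed $\ell$ and $\nu$. It indicates a suppression of order $1/\bar n$ as long as the resonator state remains localized in phase space.

\section{Conclusion}
\label{sec:conclusion}

We have turned the branch picture of transmon ionization into bounds that hold for a quantized lossy resonator at any coupling strength. A two-level equation bounds the averaged ionization probability with an explicit error, and a single number $W$ bounds its integral over detuning. When only the resonator is driven, the required signal sets a minimum value of $W$. A harmonic tone brings it to zero in the linear model.

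These results take Eq.~(\ref{eq:ME}) as their starting point, and we have not bounded the error made in reducing the full circuit to it. The all-order bounds (\ref{eq:main}) and (\ref{eq:sumrule}) involve an average or an integral over detuning, and a comparably sharp bound at fixed detuning remains open. We report no simulation or experiment. Assessing the tone in a specific device requires computing $f_0$ and $f_1$, including their dependence on offset charge, and checking that it activates no other transition.

\appendix

\section{Proof of the Bounds}
\label{app:bounds}

\subsection{Unitary description}

A Lindblad equation with bounded operators is the reduced dynamics of a unitary evolution of the system and an output line that starts in vacuum~\cite{Hudson1984,Gardiner1985}. Let $U(t)$ be this unitary for Eq.~(\ref{eq:ME}), and $U_0(t)$ the one for $\delta=0$ and $\hat V=0$. Let $\Psi_0$ be the initial state of system and line, and write $X_I=U_0^\dagger\hat XU_0$, so that $\avg{\hat X}=\braket{\Psi_0|X_I|\Psi_0}$.

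An operator that commutes with $\hat a$ and $\hat a^\dagger$ has no damping or noise term in its Langevin equation. Hence
\begin{equation}
Q_I=\hat Q,\qquad\dot S_I=i[\hat H_0,\hat S]_I=i\Omega_IS_I .
\label{eq:Sdot}
\end{equation}
Since $U$ and $U_0$ have the same coupling to the line, $\Psi=U_0^\dagger U\Psi_0$ obeys an ordinary Schr\"odinger equation,
\begin{equation}
i\dot\Psi=H_z\Psi,\qquad H_z=z\hat Q+V_I+V_I^\dagger,
\label{eq:Hz}
\end{equation}
with $z=\delta$.

We extend Eq.~(\ref{eq:Hz}) to $z=\delta-i\gamma$ and define $A(z)=\braket{\Psi_0|\Psi(T)}$. This function is entire. It obeys $|A|\le1$ for $\gamma\ge0$, because $\|\Psi\|$ then cannot increase. For real $z$, since $\hat\Pi\Psi_0=\Psi_0$,
\begin{equation}
1-P(\delta)=\|\hat\Pi\Psi(T)\|^2\ge|A(\delta)|^2 .
\end{equation}

We use two standard facts about a function that is bounded and analytic in the lower half-plane~\cite{Garnett}. Its value at $\delta-i\gamma$ is the average (\ref{eq:average}) of its boundary values, and $\ln|A(\delta-i\gamma)|$ is at most the same average of $\ln|A|$. They give
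\begin{align}
\overline P_\gamma(\delta)&\le1-|A(\delta-i\gamma)|^2,\label{eq:poisson}\\
\int\frac{\gamma^2\,d\delta}{\gamma^2+\delta^2}\ln\frac1{1-P}&\le-2\pi\gamma\ln|A(-i\gamma)|.\label{eq:jensen}
\end{align}

\subsection{Response to a source}

All time integrals below run over $[0,T]$ unless stated otherwise. For a vector-valued function $r(t)$, define $\mathcal N[r]=x+y$, with
\begin{equation}
x=\Big(\frac1\gamma\int\|\hat Qr\|^2dt\Big)^{1/2},\qquad y=\int\|\hat\Pi r\|\,dt .
\end{equation}
We claim that if $i\dot\zeta=H_z\zeta+r$ and $\zeta(0)=0$, then for any $\tilde r(t)$,
\begin{equation}
\Big|\int\braket{\tilde r|\zeta}dt\Big|\le\mathcal N[\tilde r]\,\mathcal N[r].
\label{eq:lemma}
\end{equation}

The coupling $V_I+V_I^\dagger$ is Hermitian and drops out of the derivative of $\|\zeta\|^2$, which is why the estimate holds to all orders. Integrating that derivative gives
\begin{equation}
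\|\zeta(t)\|^2+2\gamma\!\int_0^t\!\|\hat Q\zeta\|^2dt'\le2\!\int_0^t\!|\braket{\zeta|r}|\,dt'.
\label{eq:energy}
\end{equation}
Set $X=(\gamma\int\|\hat Q\zeta\|^2dt)^{1/2}$ and $Z=\max_t\|\zeta\|$. By linearity, we can treat the sources $\hat Qr$ and $\hat\Pi r$ separately.

For the source $\hat Qr$, the Cauchy-Schwarz inequality in Eq.~(\ref{eq:energy}) gives $2X^2\le2Xx$, so $X\le x$. Using instead $2|\braket{\zeta|\hat Qr}|\le2\gamma\|\hat Q\zeta\|^2+\|\hat Qr\|^2/2\gamma$ gives $Z^2\le x^2/2$.

For the source $\hat\Pi r$, the evolution is a contraction, so $\|\zeta(t)\|\le\int_0^t\|\hat\Pi r\|dt'$. Hence $Z\le y$. The right side of Eq.~(\ref{eq:energy}) is then at most $y^2$, so $X^2\le y^2/2$.

For the full source, $X$ and $Z$ are thus both at most $\mathcal N[r]$. The left side of Eq.~(\ref{eq:lemma}) is at most $\tilde xX+\tilde yZ$, where $\tilde x$ and $\tilde y$ refer to $\tilde r$. This proves the claim.

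\subsection{Comparison with the two-level equation}

The vector $e(t)=S_I\Psi_0$ is normalized and lies in the range of $\hat Q$. It satisfies $V_I\Psi_0=F_Ie$, $V_I^\dagger e=F_I^\dagger\Psi_0$ and, by Eq.~(\ref{eq:Sdot}), $\dot e=i\Omega_Ie$. Resonator operators have the same expectation values in $e$ as in $\Psi_0$, because they commute with $\hat S$ and $\hat S^\dagger\hat S=\hat\Pi$.

Take the trial state $\Phi=c_q\Psi_0+c_he$, with amplitudes from Eq.~(\ref{eq:twolevel}). Its residual $r=H_z\Phi-i\dot\Phi$ is
\begin{equation}
r=c_q(F_I-s)e+c_h(\Omega_I-\bar\Omega)e+c_h(F_I^\dagger-s^*)\Psi_0 .
\label{eq:residual}
\end{equation}
It is orthogonal to both $\Psi_0$ and $e$. The error $\zeta=\Psi-\Phi$ obeys $i\dot\zeta=H_z\zeta+r$ with $\zeta(0)=0$.

Next, let $(d_q,d_h)$ solve Eq.~(\ref{eq:twolevel}) with $\gamma\to-\gamma$ and final values $(1,0)$ at $T$. For $\tilde\Phi=d_q\Psi_0+d_he$, the residual $\tilde r=H_z^\dagger\tilde\Phi-i\,d\tilde\Phi/dt$ is Eq.~(\ref{eq:residual}) with $c$ replaced by $d$. Using $\braket{\tilde\Phi|r}=0$, we find $d\braket{\tilde\Phi|\zeta}/dt=-i\braket{\tilde r|\zeta}$. Since $\tilde\Phi(T)=\Psi_0$,
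\begin{equation}
A(z)-c_q(T)=-i\int\braket{\tilde r|\zeta}dt .
\label{eq:dual}
\end{equation}

The norm balance of Eq.~(\ref{eq:twolevel}) gives $|c_q|\le1$ and $2\gamma\int|c_h|^2dt\le p$. The quantity $d_q^*c_q+d_h^*c_h$ is conserved, so $d_q^*(0)=c_q(T)$. The norm balance for $d$ then gives $|d_q|\le1$ and $2\gamma\int|d_h|^2dt\le p$.

The first two terms of Eq.~(\ref{eq:residual}) make up $\hat Qr$, and the last is $\hat\Pi r$. From Eq.~(\ref{eq:fluct}) and the triangle and Cauchy-Schwarz inequalities,
\begin{equation}
x\le\sqrt{\frac{\Sigma_-}\gamma}+\frac\sigma\gamma\sqrt{\frac p2},\qquad y\le\sqrt{\frac{p\,\Sigma_+}{2\gamma}}.
\end{equation}
Thus $\mathcal N[r]\le\epsilon$, and in the same way $\mathcal N[\tilde r]\le\epsilon$. Equations~(\ref{eq:lemma}) and (\ref{eq:dual}) yield
\begin{equation}
|A(z)-c_q(T)|\le\epsilon^2 .
\end{equation}
It follows that $|A(z)|^2\ge|c_q(T)|^2-2\epsilon^2$, which with Eq.~(\ref{eq:poisson}) proves Eq.~(\ref{eq:main}).

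\subsection{Sum rule}

Let $f=V_I\Psi_0$ and $\xi=\Psi-\Psi_0$. Then $i\dot\xi=H_z\xi+f$ and $A-1=-i\int\braket{f|\xi}dt$. Because $f=\hat Qf$, we have $\mathcal N[f]^2=W/\gamma$, and Eq.~(\ref{eq:lemma}) gives
\begin{equation}
|A(z)-1|\le W/\gamma .
\end{equation}
For $\gamma>W$, the right side of Eq.~(\ref{eq:jensen}) is therefore at most $-2\pi\gamma\ln(1-W/\gamma)$, which tends to $2\pi W$ as $\gamma\to\infty$. Monotone convergence on the left side, together with $P\le-\ln(1-P)$, proves Eq.~(\ref{eq:sumrule}).

\subsection{Weak coupling}

For real $z=\delta$, the first-order amplitude is
\begin{equation}
\xi_1(t)=-i\int_0^te^{-i\delta(t-t')}f(t')\,dt',
\label{eq:xi1}
\end{equation}
and $P_2(t)=\|\xi_1(t)\|^2$. The difference $\xi'=\xi-\xi_1$ obeys $i\dot\xi'=H_\delta\xi'+V_I^\dagger\xi_1$, so $\|\xi'(t)\|\le\int_0^t\|\hat F\|\sqrt{P_2}\,dt'$. Its projection obeys $i\hat Q\dot\xi'=\delta\hat Q\xi'+V_I\xi'$. Since $\sqrt P=\|\xi_1+\hat Q\xi'\|$ at time $T$,
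\begin{equation}
\big|\sqrt P-\sqrt{P_2}\big|\le\!\int_0^T\!\!dt\!\int_0^t\!\!dt'\|\hat F(t)\|\|\hat F(t')\|\sqrt{P_2(t')}.
\label{eq:third}
\end{equation}
This implies Eq.~(\ref{eq:remainder}).

By Plancherel's theorem, $\int d\delta\,P_2(t)=2\pi\int_0^t\|f\|^2dt'$. This is at most $2\pi W$, with equality at $t=T$. By Minkowski's inequality, the $L^2(d\delta)$ norm of Eq.~(\ref{eq:third}) is then at most $(\theta^2/2)\sqrt{2\pi W}$. The triangle inequality proves Eq.~(\ref{eq:lower}).

\section{Large Photon Numbers}
\label{app:LZ}

Let $\omega=\delta+\bar\Omega-i\gamma$ and $R=c_h/c_q$. Equation~(\ref{eq:twolevel}) becomes
\begin{equation}
i\dot R=\omega R+s-s^*R^2,\qquad\ln c_q(T)=-i\!\int\!s^*R\,dt .
\end{equation}
Under the scaling (\ref{eq:scaling}), $s$ and $\dot s$ are $O(N^{1/2})$, $\dot\omega=O(N)$, and $|\omega|\ge\gamma$. For large $N$ we have $2|s|_{\max}<\gamma$. The inequality $d|R|/dt\le-\gamma|R|+|s|_{\max}(1+|R|^2)$ then keeps $|R|\le2|s|_{\max}/\gamma$ at all times.

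The deviation $R'=R+s/\omega$ vanishes at $t=0$ and obeys
\begin{equation}
i\dot R'=\omega R'-s^*R^2+i\frac{d}{dt}\frac s\omega .
\end{equation}
The source is $O(N^{3/2}/\gamma^2)$ and the damping rate is $\gamma$, so $R'=O(N^{3/2}/\gamma^3)$. Its contribution to $\ln c_q(T)$ is $O(N^2/\gamma^3)$. Hence
\begin{equation}
\ln\frac1{1-p}=\int\frac{2\gamma|s|^2\,dt}{\gamma^2+(\delta+\bar\Omega)^2}+O(N^{-1/4}).
\end{equation}
As $\gamma/N\to0$, the integrand concentrates at the crossings and the integral tends to $\sum_c2\pi|s(t_c)|^2/|v_c|$. Since $\Sigma_+=O(1)$ and $\sigma/\gamma=O(N^{-1/4})$, Eq.~(\ref{eq:mainlinear}) gives Eq.~(\ref{eq:LZ}). For an infinite linear sweep, it is known that the Landau-Zener survival probability does not depend on the decay rate of the other level~\cite{Akulin1992}.

\section{Derivation of the Line Shape}
\label{app:line}

By Eq.~(\ref{eq:xi1}), $P_2$ is given by Eq.~(\ref{eq:P2}) with $\braket{f(t)|f(t')}$ in place of $s^*(t)s(t')C(t,t')$. The quantum regression theorem gives $\braket{f(t)|f(t')}=\Tr[\hat V^\dagger\hat Y(t)]$. Here $\hat Y$ evolves under Eq.~(\ref{eq:ME}) with $\delta=0$ and $\hat V=0$, starting from $\hat Y(t')=s(t')\ket{h,\alpha(t')}\!\bra{q,\alpha(t')}$.

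As in the theory of measurement-induced dephasing~\cite{Gambetta2006}, we write
\begin{equation}
\hat Y=s(t')\,C\,\hat S\hat K,\qquad\hat K=\frac{\ket{\alpha_h}\!\bra{\alpha}}{\braket{\alpha|\alpha_h}}.
\end{equation}
This operator satisfies $\hat a\hat K=\alpha_h\hat K$, $\hat K\hat a^\dagger=\alpha^*\hat K$ and
\begin{equation}
d\hat K/dt=\dot\alpha_h(\hat a^\dagger-\alpha^*)\hat K+\dot\alpha^*\hat K(\hat a-\alpha_h).
\end{equation}
We match the coefficients of $(\hat a^\dagger-\alpha^*)\hat K$, $\hat K(\hat a-\alpha_h)$ and $\hat K$ in the master equation. It is solved if $\alpha$ obeys Eq.~(\ref{eq:alpha}), $\alpha_h$ obeys the same equation with $\Delta_h$, and
\begin{equation}
\dot C=-i\chi_{hq}\,\alpha^*\alpha_h\,C,\qquad C(t',t')=1 .
\label{eq:Cdot}
\end{equation}
The trace is then $\Tr[\hat V^\dagger\hat Y(t)]=s^*(t)s(t')C$, as required.

The difference $\beta=\alpha_h-\alpha$ obeys $\dot\beta=-\Lambda\beta-i\chi_{hq}\alpha$ with $\beta(t')=0$. Inserting its solution in Eq.~(\ref{eq:Cdot}) gives Eq.~(\ref{eq:C}). The same two equations imply
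\begin{equation}
\frac{d|\beta|^2}{dt}+\kappa|\beta|^2=-2\frac{d\ln|C|}{dt},
\end{equation}
which integrates to Eq.~(\ref{eq:visibility}).

For constant $\alpha$ and $\tau=t-t'$,
\begin{equation}
\ln C=-i\chi_{hq}\bar n\tau-D(\Lambda\tau-1+e^{-\Lambda\tau}).
\end{equation}
Expanding $\exp(-De^{-\Lambda\tau})$ in powers of $D$ and integrating over $\tau>0$ gives Eq.~(\ref{eq:rate}).

\section{Coupling in the Presence of the Tone}
\label{app:tone}

We treat the interaction in Eq.~(\ref{eq:circuit}) and the tone (\ref{eq:tone}) in degenerate perturbation theory, counting $\eta$ as being of order $g^m$. Let $E_q$ be the bare energy of level $q$. As for Eq.~(\ref{eq:linear}), we assume that the intermediate energies $E_q+j\omega_d$, with $0<j<k$, are off resonance with the transmon levels. Their detunings must be large compared with the interaction matrix elements, $|\omega_r-\omega_d|$, $\kappa$ and the pulse bandwidth.

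Absorbing a resonator photon supplies one quantum $\omega_d$ and has the vertex $-ig\hat n_t\hat a$. Absorbing a tone photon supplies $m$ quanta and has the vertex $\eta\hat n_t$. A process that only absorbs $k$ quanta is thus of order $g^k$. One that also emits must absorb additional quanta and is of order $g^{k+2}$ or higher. The leading terms therefore have the form (\ref{eq:Ftone}), with
\begin{equation}
\lambda_l=(-ig)^{k-lm}\sum\bra h\hat n_t\hat G_{j_{L-1}}\hat n_t\cdots\hat G_{j_1}\hat n_t\ket q .
\end{equation}
Here $\hat G_j=(E_q+j\omega_d-\hat H_t)^{-1}$, and $\ket q$ and $\ket h$ are bare transmon states. The sum runs over sequences $0=j_0<j_1<\dots<j_L=k$ made of $l$ steps of size $m$ and $k-lm$ steps of size one. For $m=k$, this gives $\lambda_1=\braket{h|\hat n_t|q}$. In general the root $\mu$ is of order $g^m$, consistently with our counting.

Within a branch, the tone generates terms of order $|\eta|^2$ and $g^m\eta$. Both are $O(g^{2m})$, which for $m\ge2$ is no larger than the Kerr terms omitted from the linear model.

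Finally, at $n_g=0$ each factor $\hat n_t$ reverses the transmon parity, and $\lambda_l$ contains $L=k-l(m-1)$ such factors. For odd $m$, all the $\lambda_l$ thus obey the same selection rule.

\end{document}
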